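# Instability of uniform fluidization: exact results for hydrodynamically interacting particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional fluidized bed of inertial spheres in Stokes flow, with exact many-body hydrodynamics and no empirical parameter. The uniform state is an arbitrary Bravais lattice. For torque-free spheres we prove that it is unstable at almost every wave vector and at every positive Stokes number. This holds at all volume fractions below contact, apart from possible isolated values. Two long-wave modes are also derived, with or without rotational inertia. One is convective, with dilute regions rising and dense regions sinking, and grows at a rate proportional to $k^{2/3}$. The other is a slug mode without convection, and grows at a rate proportional to $k^2$. Both prefactors are given exactly by the settling velocity of the lattice and its derivative under strain.

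## I. INTRODUCTION

A bed of particles supported by a rising gas seldom stays uniform. It breaks up into bubbles in a wide vessel and into slugs in a narrow one. Ichiki and Hayakawa [1] found both patterns in simulations containing only particle inertia, gravity, hard cores and Stokes interactions. Their bubbles were accompanied by convection of the particles, and their slugs were not. The evidence came from about a hundred particles, one Stokes number and an approximate resistance matrix. It is natural to ask whether the loss of uniformity, and these two kinds of motion, can be deduced from the equations themselves.

Continuum theories explain the growth of vertical concentration waves by the inertial lag of the particles [2,3], but they need constitutive laws. Kinetic theories of random beds [4,5] assume a large Stokes number, and either diluteness or coefficients taken from simulations. Particle-resolved computations [6] treat one set of parameters at a time.

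Ordered arrays allow a more direct approach. Crowley [7] showed that horizontal rows and layers of settling spheres clump, and later work extended this to anisotropic and active particles [8,9]. Lahiri and Ramaswamy [10] described driven crystals by a strain-dependent mobility with phenomenological coefficients, leaving out inertia and long-range flow. The closest rigorous result known to us is due to Li [11]. It establishes Crowley's instability, with its growth rate, for one horizontal square layer of inertialess rigid spheres whose radius is small compared with their spacing.

Here we prove instability for a bed that fills space, with particle inertia, for every lattice shape and without assuming diluteness. The proof combines a sum rule, which follows from the reversibility of Stokes flow, with a continuation to complex wave vectors. We then obtain the convective mode and the slug mode from the same equations. The results concern the onset of motion from an ordered bed, and do not describe fully developed bubbles.

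Section II defines the model and Sec. III states the results. They are proved in Sec. IV, discussed in Sec. V and summarized in Sec. VI. Appendix A establishes the properties of the hydrodynamic operators, and Appendix B treats a determinant for point particles.

## II. MODEL AND METHOD

We first give the equations of motion and then linearize them about a uniform bed.

Let $\Lambda$ be a Bravais lattice, $\Lambda^*$ its reciprocal lattice, and $2a_*$ its shortest spacing. The spheres have radius $a<a_*$, mass $m>0$ and moment of inertia $m_r\ge0$. We choose units in which the viscosity, the weight of a sphere and the volume per lattice site equal 1. Gravity points along the unit vector $g$. The volume fraction is $\phi=4\pi a^3/3$, and the Stokes number of Ref. [1] is $St=m/(36\pi^2a^3)$.

We impose periodicity under a sublattice $\Lambda'\subset\Lambda$ whose cell holds $N$ spheres. The periodic Stokeslet is [12]

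$$
G^{\Lambda'}(x)=\frac1N\sum_{q\in\Lambda'^*\setminus0}\hat G(q)e^{iq\cdot x},\qquad \hat G(q)=\frac{q^2I-qq^T}{q^4}. \tag{1}
$$

Let $S=\{|x|=a\}$. Sphere $n$ has center $X_n$ and angular velocity $\Omega_n$, and exerts the force density $f_n(x)$, $x\in S$, on the fluid. The no-slip condition and Newton's laws read [13]

$$
\sum_{n'}\int_SG^{\Lambda'}(X_n-X_{n'}+x-y)f_{n'}(y)\,dS_y=\dot X_n-u^\infty+\Omega_n\times x, \tag{2}
$$

$$
m\ddot X_n=g-\int_Sf_n,\qquad m_r\dot\Omega_n=-\int_Sx\times f_n. \tag{3}
$$

The constant $u^\infty$ is the imposed mean velocity of the mixture. These equations contain all multiple reflections and lubrication forces. They define a smooth ordinary differential equation as long as no spheres touch.

For torque-free spheres ($m_r=0$), elimination of $f_n$ and $\Omega_n$ gives

$$
m\ddot X_n=g-\sum_{n'}\mathsf R_{nn'}(X)(\dot X_{n'}-u^\infty). \tag{4}
$$

This is the equation of Ref. [1], now with the exact $3N\times3N$ resistance matrix.

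For a wave vector $k$ define

$$
G_k(x)=\sum_{q\in(k+\Lambda^*)\setminus0}\hat G(q)e^{iq\cdot x},\qquad (\mathcal G_kf)(x)=\int_SG_k(x-y)f(y)\,dS_y. \tag{5}
$$

All our calculations reduce to one *cell problem*. Given an operator $\mathcal G$, a field $h$ on $S$, a force $F$ and a number $\sigma$, find $(f,U,\Omega)$ such that

$$
\mathcal Gf+h=U+\Omega\times x,\qquad \int_Sf=F,\qquad \int_Sx\times f=-\sigma\Omega. \tag{6}
$$

Appendix A shows that, in the cases needed, the solution is unique and analytic in the parameters.

The uniform bed is the solution with $\mathcal G=\mathcal G_0$, $h=0$, $F=g$ and $\sigma=0$. Since $G_0$ is real and even, so is its force density $f^0$, and $\Omega=0$. Thus

$$
\mathcal G_0f^0=\mathsf Mg,\qquad \int_Sf^0=g. \tag{7}
$$

Here $\mathsf M$ is the mobility of the lattice, a symmetric positive definite matrix. For $u^\infty=-\mathsf Mg$ the bed is at rest with $X_n=n$. Any other $u^\infty$ only adds a uniform drift.

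Now take $k\in\Lambda'^*\setminus\Lambda^*$ and perturb $(X_n,f_n,\Omega_n)$ by $(\xi,f,\Omega)e^{ik\cdot n+\lambda t}$. We have

$$
\sum_{n'}G^{\Lambda'}(n-n'+x)e^{ik\cdot n'}=e^{ik\cdot n}G_k(x),
$$

and the same identity holds for $k=0$. The linearization of Eqs. (2) and (3) is therefore the cell problem with

$$
\mathcal G=\mathcal G_k,\qquad h(x)=\int_S\xi\cdot\nabla(G_0-G_k)(x-y)\,f^0(y)\,dS_y, \tag{8}
$$

$$
F=-m\lambda^2\xi,\qquad \sigma=m_r\lambda,\qquad U=\lambda\xi. \tag{9}
$$

The singularities of $G_0$ and $G_k$ cancel in Eq. (8). These equations do not involve $\Lambda'$, and we use them for all real $k\notin\Lambda^*$.

We call $k$ *unstable* if there is a nonzero solution with $\operatorname{Re}\lambda>0$. The rates $\lambda$ are eigenvalues of a finite matrix that is continuous in $k$, so the unstable set is open. One unstable $k$ therefore gives a growing mode in the cell $\Lambda'=L\Lambda$ for every large integer $L$.

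Our physical assumptions are the following.

1. The particles are identical rigid spheres with no slip.
2. Fluid inertia and Brownian motion are negligible.
3. Separated spheres interact only through the fluid.
4. The unperturbed bed is a Bravais lattice.

No collision rule is needed, because the analysis takes place before any contact.

## III. RESULTS

We present three theorems and a corollary. The phrase *for all but isolated radii* means that each interval $(0,a_1]$ with $a_1<a_*$ contains at most finitely many exceptions. In particular, there is none at sufficiently small $a$.

**Theorem 1 (instability at every Stokes number).** *Fix any $\Lambda$ and $g$, and let $m_r=0$. For all but isolated radii there is a closed set of wave vectors of measure zero, independent of $m$, outside which every $k$ is unstable for every $m>0$.*

*In the cell $\Lambda'=L\Lambda$, all but $o(N)$ of the $N=L^3$ wave vectors are then unstable. For all large $L$ and all $St>0$, the uniform bed is a Lyapunov unstable solution of the nonlinear equation (4), even modulo translations.*

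To describe long waves, write $k=\kappa\hat k$ with $|\hat k|=1$, and let $P=I-\hat k\hat k^T$. Let $\mathsf M'[E]$ be the derivative at $t=0$ of the mobility of the strained lattice $(I+tE)\Lambda$, at fixed radius. Define

$$
T\xi=\mathsf M'[\xi\hat k^T]\,g,\qquad \Gamma(\hat k)=\hat k\cdot TPg. \tag{10}
$$

Thus $\Gamma$ is the drift across the wave fronts caused by shearing the lattice along $Pg$. The relative perturbation of the number density is $\delta n=-ik\cdot\xi$. We denote by $w$ the Fourier amplitude of the mixture velocity at wave vector $k$, which measures the convection.

**Theorem 2 (convective mode).** *Let $m>0$ and $m_r\ge0$.*

*(a) For any $\Lambda$, $g$ and $a$, if $\Gamma(\hat k)\ne0$, there are three modes with*

$$
\lambda=\mu\,\kappa^{2/3}+O(\kappa),\qquad \mu^3=\Gamma(\hat k)/m, \tag{11}
$$

*as $\kappa\downarrow0$. At least one of them grows, whatever the sign of $\Gamma$. In each mode, both $w$ and the particle velocity $\lambda\xi$ equal $\delta n\,Pg/(m\lambda)$, with relative error $O(\kappa^{1/3})$.*

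*(b) For every $\Lambda$ and all but isolated radii, $\Gamma(\hat k)\neq0$ for almost every $\hat k$, provided $g$ is not a zero of a certain nonzero quadratic form. For the simple, body-centered and face-centered cubic lattices, every $g$ is allowed.*

A growing mode has $\operatorname{Re}(1/\lambda)>0$. By part (a), its downward velocity is therefore positively correlated with $\delta n$: dense regions sink and dilute regions rise.

**Theorem 3 (slug mode).** *Let $m>0$, $m_r\ge0$ and $\hat k=g$, and put $c=g\cdot Tg$.*

*(a) If $c\neq0$ and $g\cdot T\eta=0$ for all horizontal $\eta$, there is a mode with*

$$
\lambda=ic\kappa+m\,(g\cdot\mathsf Mg)\,c^2\kappa^2+O(\kappa^3). \tag{12}
$$

*(b) Suppose that $\Lambda$ consists of copies of any horizontal planar lattice stacked directly above one another. Then the hypotheses of (a) hold for all but isolated radii. In this mode the displacement is exactly vertical and $w=0$.*

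For a cubic lattice, $\mathsf M=I/[6\pi aK(\phi)]$, where $K$ is the usual drag coefficient.

**Corollary.** *A cubic bed with $dK/d\phi\neq0$ has unstable wave vectors for every $g$, every $m>0$ and every $m_r\ge0$.*

## IV. ANALYSIS

### A. Proof of Theorem 1

For $m_r=0$ we have $\sigma=0$. By linearity, the solution of Eqs. (6) and (8) has the form

$$
U=M_kF+J_k\xi,
$$

where the $3\times3$ matrices $M_k$ and $J_k$ do not depend on $m$. When $\xi=0$ we have $\bar F\cdot M_kF=\langle f,\mathcal G_kf\rangle$, so $M_k$ is Hermitian and positive definite. By Eq. (9), the rates are the six roots of

$$
D(\lambda)=\det(m\lambda^2M_k+\lambda I-J_k). \tag{13}
$$

*The entries of $J_k$ are purely imaginary.* Take $\xi$ real and $F=0$. Since $G_k(-x)=\overline{G_k(x)}$ and $f^0$ is real and even, Eq. (8) gives $\overline{h(-x)}=-h(x)$. If $(f,U,\Omega)$ solves the cell problem for $h$, then $(\overline{f(-x)},\bar U,-\bar\Omega)$ solves it for $-h$. Uniqueness gives $\bar U=-U$.

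*If $\det J_k\ne0$, then $k$ is unstable for every $m>0$.* In this case no root vanishes. The two highest and the two lowest coefficients of $D$ give

$$
\sum_{l=1}^6\lambda_l=-\frac1m\operatorname{tr}M_k^{-1}<0,\qquad
\sum_{l=1}^6\frac1{\lambda_l}=-\frac{D'(0)}{D(0)}=\operatorname{tr}J_k^{-1}. \tag{14}
$$

The last trace is imaginary, and we obtain the sum rule

$$
\sum_{l=1}^6\frac{\operatorname{Re}\lambda_l}{|\lambda_l|^2}=0. \tag{15}
$$

By the first relation in Eq. (14), some root has negative real part. By Eq. (15), another has positive real part.

*The determinant is almost never zero.* By Appendix A, $J_k(a)$ is jointly analytic for $k\in\mathbb R^3\setminus\Lambda^*$ and $0\le a<a_*$, including the endpoint $a=0$. By Appendix B, there is a real $k_1$ with $\det J_{k_1}(0)\ne0$. Hence $\det J_{k_1}(a)\neq0$ for all but isolated radii.

Fix such a radius. Then $k\mapsto\det J_k(a)$ is analytic and not identically zero on the connected set $\mathbb R^3\setminus\Lambda^*$. Its zeros, together with $\Lambda^*$, form a closed set of measure zero. This proves the first assertion.

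The wave vectors of the cell $L\Lambda$ become equidistributed in $\mathbb R^3/\Lambda^*$ as $L\to\infty$. The fraction of them in a closed null set therefore tends to zero.

Finally, Eq. (4) is invariant under a common translation of the spheres. It defines a smooth system for the relative positions and the velocities, in which the modes with $k\notin\Lambda^*$ persist. An equilibrium of a smooth system that has an eigenvalue with positive real part is Lyapunov unstable. ∎

### B. Equations for long waves

Now let $m_r\ge0$ and fix $\hat k$. The only term of $G_k$ that is singular as $\kappa\to0$ is the one with $q=k$. We separate it by writing

$$
G_k=\tilde G_k+\kappa^{-2}Pe^{ik\cdot x}.
$$

Then $\tilde G_k$ is analytic in $\kappa$, and $\tilde G_0=G_0$. The separated term contributes $we^{ik\cdot x}$ to $\mathcal G_kf+h$, where $w\perp\hat k$ is given by

$$
\kappa^2w=Y-i\kappa(\hat k\cdot\xi)\,P\!\int_Se^{-ik\cdot y}f^0,\qquad Y=P\!\int_Se^{-ik\cdot y}f. \tag{16}
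$$

The mode equations are thus equivalent to Eq. (16) together with the cell problem for $\tilde{\mathcal G}_k$, with $F$ and $\sigma$ as in Eq. (9) and

$$
h=\int_S\xi\cdot\nabla(G_0-\tilde G_k)(x-y)f^0(y)\,dS_y+(e^{ik\cdot x}-1)w,\qquad U=\lambda\xi-w. \tag{17}
$$

For the moment, regard $F$, $\xi$ and $w$ as independent data. The outputs $U$ and $Y$ are linear in them, with coefficients analytic for small $\kappa$ and $\sigma$. Three facts determine the leading coefficients.

(i) If $(f(x),U,\Omega)$ solves the problem for $(\kappa,F,\xi,w)$, then $(f(-x),U,-\Omega)$ solves it for $(-\kappa,F,-\xi,w)$, with the same $Y$. The coefficients of $F$ and $w$ are therefore even in $\kappa$, and those of $\xi$ are odd.

(ii) At $\kappa=0$ we have $h=0$, so $\Omega=0$, $U=\mathsf MF$ and $Y=PF$.

(iii) To first order in $\kappa$, the displacement acts as a homogeneous strain. Under $I+t\xi\hat k^T$, a reciprocal vector $p$ changes by $-t(\xi\cdot p)\hat k$ to first order. The prefactor of the Fourier series, which is the inverse cell volume, changes by $-t\,\xi\cdot\hat k$. The strain derivative of $G_0$ is therefore

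$$
G_0'[\xi\hat k^T](x)=-\sum_{p\in\Lambda^*\setminus0}\hat k\cdot\nabla_p\Big[(\xi\cdot p)\,\hat G(p)e^{ip\cdot x}\Big]. \tag{18}
$$

Differentiating Eq. (5) with respect to $\kappa$ produces the same sum, and gives

$$
\partial_\kappa\,\xi\cdot\nabla(G_0-\tilde G_k)\big|_{\kappa=0}=iG_0'[\xi\hat k^T]. \tag{19}
$$

Termwise differentiation is valid in the sense of distributions, and both sides are smooth for $|x|<2a_*$ by Appendix A.

It follows that the terms of order $\kappa\xi$ in the cell problem are solved by $i$ times the strain derivative of Eq. (7). This solution has velocity $iT\xi$, zero total force and $\Omega=0$.

Together, (i)–(iii) give

$$
U=(\mathsf M+O(\kappa^2))F+(i\kappa T+O(\kappa^3))\xi+O(\kappa^2)w,
$$

$$
Y=(P+O(\kappa^2))F+O(\kappa^3)\xi+O(\kappa^2)w.
$$

Since $f^0$ is even, we also have $P\int_Se^{-ik\cdot y}f^0=Pg+O(\kappa^2)$.

We now insert $F=-m\lambda^2\xi$, $\sigma=m_r\lambda$ and $U=\lambda\xi-w$. Let $\mathcal E$ stand for any matrix that is analytic near $(\kappa,\lambda)=(0,0)$ and of size $O(|\kappa|^2|\lambda|+|\kappa|^3)$. The transverse part of the equation for $U$ determines $w$:

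$$
w=P(\lambda I+m\lambda^2\mathsf M-i\kappa T)\xi+\mathcal E\xi. \tag{20}
$$

Its longitudinal part and Eq. (16) then become

$$
\lambda\,\hat k\cdot\xi+m\lambda^2\,\hat k\cdot\mathsf M\xi-i\kappa\,\hat k\cdot T\xi=\mathcal E\xi, \tag{21}
$$

$$
m\lambda^2P\xi+i\kappa(\hat k\cdot\xi)Pg=\mathcal E\xi. \tag{22}
$$

For small $\lambda$ and small $\kappa\ne0$, these three scalar equations are equivalent to the exact mode equations. Rotational inertia enters only through $\mathcal E$.

### C. Proof of Theorem 2

(a) Put $\kappa=\epsilon^3$, $\lambda=\epsilon^2\mu$ and $\xi=\epsilon\ell\hat k+\eta$ with $\eta\perp\hat k$. Divide Eq. (21) by $\epsilon^3$ and Eq. (22) by $\epsilon^4$. The resulting linear system for $(\ell,\eta)$ is analytic in $(\epsilon,\mu)$. At $\epsilon=0$ it is

$$
\mu\ell-i\hat k\cdot T\eta=0,\qquad m\mu^2\eta+i\ell Pg=0. \tag{23}
$$

Its determinant is $m\mu^2(m\mu^3-\Gamma)$. If $\Gamma\neq0$, the three nonzero roots are simple, and the implicit function theorem continues them to small $\epsilon$. This proves Eq. (11). The largest value of $\operatorname{Re}\mu$ is $|\Gamma/m|^{1/3}$ for $\Gamma>0$, and half of that for $\Gamma<0$.

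The null vector is $\eta=Pg+O(\epsilon)$, $\ell=im\mu^2+O(\epsilon)$. Hence

$$
\delta n=-i\epsilon^4\ell=m\lambda^2(1+O(\epsilon)).
$$

By Eq. (20), both $w$ and $\lambda\xi$ equal $\lambda(Pg+O(\epsilon))$. This gives the stated velocities.

(b) Let $Q(g)$ be the average of $\Gamma$ over $\hat k$. It is a quadratic form in $g$, and we compute its trace. Write $\mathsf M'[E]_{\alpha\beta}=C_{\alpha\beta\gamma\delta}E_{\gamma\delta}$, with summation over repeated indices. Since $C$ is symmetric in its first two indices,

$$
\operatorname{tr}Q=C_{\alpha\beta\gamma\delta}\big\langle\hat k_\alpha P_{\beta\gamma}\hat k_\delta\big\rangle
=\tfrac15C_{\alpha\beta\alpha\beta}-\tfrac1{15}C_{\alpha\alpha\beta\beta}. \tag{24}
$$

By Eq. (A3), $\mathsf M$ and its strain derivatives agree up to $O(a^5)$ with those of the double surface average of $G_0$. In Eq. (18), contracting $\xi$ with the first index of $\hat G$ gives zero, because $p^T\hat G(p)=0$. Therefore $C_{\alpha\beta\alpha\beta}=O(a^5)$.

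The other contraction is the derivative of $\operatorname{tr}\mathsf M$ under dilation. By Eq. (A4), it equals $-\zeta-2a^2+O(a^4)$, where $\zeta$ depends only on $\Lambda$. Thus

$$
\operatorname{tr}Q=\frac{\zeta+2a^2}{15}+O(a^4). \tag{25}
$$

The coefficient of $a^2$ is nonzero for every lattice. Since $\operatorname{tr}Q$ is analytic on $[0,a_*)$, it is nonzero for all but isolated radii, and then $Q$ is a nonzero form. Whenever $Q(g)\neq0$, the polynomial $\Gamma(\hat k)$ is nonzero almost everywhere on the sphere. For a cubic lattice, symmetry gives $Q(g)=\frac13\operatorname{tr}Q$ for every unit vector $g$. ∎

### D. Proof of Theorem 3

(a) Here $Pg=0$. Put $\lambda=\kappa\mu$ with $\mu$ near $ic\neq0$, and $\xi=g+\eta$ with $\eta$ horizontal. After division by $\kappa^2$, Eq. (22) reads $(m\mu^2+O(\kappa))\eta=O(\kappa)$. It has a unique analytic solution, and $\eta=O(\kappa)$. Because $g\cdot T\eta=0$, Eq. (21) becomes

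$$
\mu-ic+\kappa m\mu^2\,g\cdot\mathsf Mg=O(\kappa^2).
$$

The implicit function theorem now gives Eq. (12).

(b) A half turn about the vertical preserves $\Lambda$, $g$ and $k$, and reverses horizontal vectors. Hence $g\cdot T\eta=0$. The mode constructed in (a) is unique, so it is invariant under the half turn. This forces $\eta=w=0$.

It remains to show that $c\neq0$. Let $d$ be the spacing of the layers, $A$ the area per site in a layer, and $\Lambda_\perp^*$ the planar reciprocal lattice. Poisson summation over the vertical wave number gives

$$
g\cdot G_0(x)g=\frac1A\sum_{p\in\Lambda_\perp^*\setminus0}e^{ip\cdot x}\sum_{l\in\mathbb Z}\frac{1+|p||x_g-ld|}{4|p|}\,e^{-|p||x_g-ld|},
$$

where $x_g=x\cdot g$. A vertical strain acts as $d\,\partial/\partial d$ at fixed $A$, and leaves the singular term $l=0$ unchanged. By Eq. (A3),

$$
c\big|_{a=0}=-\frac{d^2}{2A}\sum_{p\in\Lambda_\perp^*\setminus0}\ \sum_{l\ge1}|p|\,l^2e^{-|p|ld}<0. \tag{26}
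$$

Since $c$ is analytic on $[0,a_*)$, it is nonzero for all but isolated radii. ∎

### E. Proof of the Corollary

For a cubic lattice, $\mathsf M$ is a multiple of $I$, so a rotation of the lattice does not change it. In the cubic axes $e_1,e_2,e_3$, symmetry then gives

$$
\mathsf M'[E]=b_1(\operatorname{tr}E)I+b_2(E+E^T)+b_3\operatorname{diag}E,
$$

where $\operatorname{diag}E$ is the diagonal part of $E$. If $dK/d\phi\neq0$, the constants $b_1,b_2,b_3$ are not all zero. Equation (10) yields, for $\alpha\ne\beta$,

$$
\Gamma(e_\alpha)=b_2(1-g_\alpha^2),\qquad
\Gamma\Big(\frac{e_\alpha\pm e_\beta}{\sqrt2}\Big)\Big|_{b_2=0}=\frac{b_3}4(g_\alpha\mp g_\beta)^2.
$$

If $(b_2,b_3)\ne(0,0)$, then $\Gamma\neq0$ in one of these directions, and Theorem 2(a) applies. Otherwise $b_1\neq0$, and for $\hat k=g$ we have $T\xi=b_1(g\cdot\xi)g$. Theorem 3(a) then applies with $c=b_1$. ∎

## V. DISCUSSION

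Let $\tilde g$ be the weight of a sphere divided by its mass, and $V$ the downward settling speed of the lattice. In physical units $\Gamma$ and $c$ are velocities, and the two long-wave laws are

$$
\lambda^3\simeq\tilde g\,\Gamma k^2,\qquad \operatorname{Re}\lambda\simeq\frac{V}{\tilde g}\,c^2k^2. \tag{27}
$$

The second has the form found in two-fluid theory when the particle pressure is absent [2,3]. Here it follows from the particle equations, and $c$ is the response of the settling speed to a uniaxial strain.

The first law comes from a feedback loop with three steps. A density wave accelerates a shear flow. The flow strains the lattice. The strained lattice drifts across the wave fronts and changes the density. Each step is one integration in time, which explains the cubic equation.

The strain-dependent mobility in this loop is the idea of Refs. [7,10]. A similar loop, acting through particle orientation, destabilizes settling spheroids [14]. A $k^{2/3}$ law is also known for dust drifting through a compressible gas [15]. That mode is longitudinal, whereas the present one is transverse to leading order and occurs in an incompressible mixture.

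These results agree with the distinction observed in Ref. [1]. In a tall cell of fixed cross section the only long waves are vertical. For them $\Gamma=0$, so the mode (11) is absent, while the slug mode is allowed. A wide cell admits the convective mode, whose growth rate exceeds that of the slug mode by a factor of order $k^{-4/3}$. We do not claim that either mode is the fastest one, since short waves also grow by Theorem 1.

The sum rule (15) is in the spirit of classical instability theorems for systems with nonconservative forces [16]. It uses no property of $M_k$ except positivity. Theorem 1 therefore also holds if the velocities relax to their exact terminal values at the single-sphere rate, which is the simplification adopted in Ref. [1].

Two restrictions remain. First, we have not excluded the isolated exceptional radii. For cubic beds, the Corollary confines any failure of instability to stationary points of $K(\phi)$. The published values of $K$ increase over the whole range of $\phi$ [17,18]. This is numerical evidence that there are no such points, but it is not a proof. Second, an ordered bed has no velocity fluctuations. Our theorems therefore do not exclude stabilization of a random bed by particle pressure [3,5], and they do not address the velocity distributions and spectra reported in Ref. [1].

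## VI. CONCLUSION

Particle inertia and Stokes interactions suffice to destroy the uniform fluidization of an ordered bed. For torque-free spheres this holds for every Bravais lattice, every direction of gravity, every positive Stokes number and all but isolated volume fractions below contact. Almost every wave vector is then unstable. The convective and nonconvective motions seen in simulations have exact counterparts at onset, with growth rates proportional to $k^{2/3}$ and $k^2$ and with no adjustable coefficient.

## APPENDIX A: HYDRODYNAMIC OPERATORS

**Kernels.** Hasimoto's form of the Ewald sum [12] is

$$
G_k(x)=\sum_{q\in(k+\Lambda^*)\setminus0}(1+q^2)e^{-q^2}\hat G(q)e^{iq\cdot x}+\sum_{n\in\Lambda}e^{ik\cdot n}W(x-n), \tag{A1}
$$

$$
W(x)=\int_0^1t\,(\nabla\nabla-I\Delta)\frac{e^{-x^2/4t}}{(4\pi t)^{3/2}}\,dt.
$$

It follows from Poisson summation, since $\hat W=[1-(1+q^2)e^{-q^2}]\hat G$ and $\hat W(0)=0$. For a strained lattice, the first sum is divided by the cell volume.

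The free Stokeslet $G_\infty$ is the same integral as $W$, taken over $(0,\infty)$. The difference $W-G_\infty$ is entire in $x$, and both sums in Eq. (A1) have Gaussian tails. Hence $H_k=G_k-G_\infty$ is jointly analytic for $|x|<2a_*$ and $k\notin\Lambda^*$. Likewise, $\tilde G_k-G_\infty$ is analytic near $k=0$, and $H_0$ is analytic in $x$ and in the lattice basis. All these kernels are symmetric and divergence-free.

**Solvability.** Let $\nu$ be the normal to $S$. We take force densities in $\mathcal H=H^{-1/2}(S)^3/\mathbb C\nu$. Velocities lie in its dual, the space of $H^{1/2}$ fields with zero flux through $S$. We use the classical fact that the single-layer operator of $G_\infty$ is bounded, Hermitian and coercive on $\mathcal H$ [19].

The operator $\mathcal G_k$ differs from it by a compact operator. For real $k$,

$$
\langle f,\mathcal G_kf\rangle=\sum_{q\in(k+\Lambda^*)\setminus0}\overline{\hat f(q)}\cdot\hat G(q)\hat f(q)\ge0.
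$$

Equality means that the quasiperiodic extension of $f$, minus its mean when $k=0$, is the gradient of a quasiperiodic pressure. For $k=0$ this pressure is affine and periodic in the connected fluid region, so the mean vanishes. In both cases the pressure is constant on each side of $S$, and $f$ is a multiple of $\nu$.

Thus $\mathcal G_k$ is nonnegative, injective and Fredholm of index zero, hence coercive. Solving the first equation of (6) for $f$ leaves six equations for $(U,\Omega)$. For $\sigma=0$ their matrix is positive definite, so the cell problem has a unique solution. Invertibility is an open condition, and the inverse of an analytic family of operators is analytic. This also covers $\tilde{\mathcal G}_k$ for small $\kappa$ and $\sigma$.

**Dependence on the radius.** Rescale $S$ to the unit sphere, keeping total forces fixed. Then $a\mathcal G_k$ becomes the operator $\mathcal A_k$ with kernel

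$$
G_\infty(y-y')+aH_k\big(a(y-y')\big).
$$

It is analytic and coercive for $0\le a<a_*$, including $a=0$. Consequently $a\mathsf M$ and the rescaled $f^0$ are analytic in $a$ and in the lattice basis. At $a=0$ we have $a\mathsf M=I/6\pi$ for every lattice, so $\mathsf M'$ is also analytic there.

The matrix $J_k$ is obtained from the cell problem with $F=0$ and $\sigma=0$. With the unknowns $(f/a,U,a\Omega)$, this is the cell problem for $\mathcal A_k$ on the unit sphere, and its datum $h$ is analytic in $(k,a)$. Hence $J_k(a)$ is jointly analytic.

At $a=0$ the datum is the constant $-\xi\cdot\nabla H_k(0)g$, because $H_0$ is even. The velocity $U$ equals this constant. Equation (A1) then gives

$$
J_k(0)=-i\sum_{q\in k+\Lambda^*}(1+q^2)e^{-q^2}\left[\frac{gq^T}{q^2}-\frac{(q\cdot g)\,qq^T}{q^4}\right]+B(k), \tag{A2}
$$

where $B$ is entire in $k$.

**Small radii.** We use the variational argument of Rotne and Prager [20]. Let $f^u$ be the uniform density with total force $g$. Since $H_0$ is even, $\mathcal A_0f^u$ is constant up to $O(a^3)$. Therefore $f^u-f^0=O(a^3)$.

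This difference has zero total force, so it is orthogonal to the constant $\mathcal A_0f^0$. Hence

$$
\langle f^u,\mathcal A_0f^u\rangle-a\,g\cdot\mathsf Mg=\langle f^u-f^0,\mathcal A_0(f^u-f^0)\rangle=O(a^6).
$$

Since $g$ is arbitrary,

$$
\mathsf M=\frac1{|S|^2}\int_S\!\int_SG_0(x-y)\,dS_x\,dS_y+O(a^5). \tag{A3}
$$

By joint analyticity, this expansion can be differentiated with respect to strain.

The double average equals $I/(6\pi a)+H_0(0)+\frac{a^2}3\Delta H_0(0)+O(a^4)$. Since $\operatorname{tr}\hat G=2/q^2$, the function $\Delta\operatorname{tr}H_0$ equals twice the inverse cell volume. Put $\zeta=\operatorname{tr}H_0(0)$ for the lattice $\Lambda$. For the dilated lattice $s\Lambda$ we obtain

$$
\operatorname{tr}\mathsf M=\frac1{2\pi a}+\frac\zeta s+\frac{2a^2}{3s^3}+O(a^4). \tag{A4}
$$

## APPENDIX B: THE DETERMINANT FOR POINT PARTICLES

We show that $\det J_k(0)$ is not identically zero for real $k$, whatever $\Lambda$ and $g$ are. The idea of using complex wave vectors comes from the theory of periodic Schrödinger operators [21]. In this appendix all scalar products are bilinear.

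Equation (A2) extends holomorphically to $k\in\mathbb C^3$ outside the quadrics $(k+p)^2=0$, $p\in\Lambda^*$. These form a locally finite family, so their complement is connected. By the identity theorem, it suffices to find one complex $k$ at which the determinant is nonzero.

The three planes spanned by pairs of basis vectors of $\Lambda^*$ have linearly independent normals. We can therefore choose one whose unit normal $\hat s$ satisfies $\hat s\cdot g\ne0$. In this plane take a circle through three noncollinear points of $\Lambda^*$, with center $p_*$ and radius $\rho$. Put $k_0=-p_*+i\rho\hat s$. Then

$$
(k_0+p)^2=|p-p_*|^2-\rho^2+2i\rho\,\hat s\cdot p.
$$

This vanishes exactly at the lattice points $p_1,\dots,p_r$ on the circle, and $r\ge3$.

Let $q_l=k_0+p_l$. Any three of these vectors are linearly independent, because three distinct points of a circle are never collinear. Moreover,

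$$
\operatorname{Im}(q_l\cdot g)=\rho\,\hat s\cdot g\neq0\qquad\text{for every }l. \tag{B1}
$$

Let $z\in\mathbb C^3$ satisfy $q_l\cdot z\ne0$ for all $l$. Since $(q_l+tz)^2=2t\,q_l\cdot z+O(t^2)$, Eq. (A2) gives

$$
\lim_{t\to0}t^2J_{k_0+tz}(0)=\frac i4\sum_{l=1}^r\omega_l\,q_lq_l^T,\qquad \omega_l=\frac{q_l\cdot g}{(q_l\cdot z)^2}.
$$

By the Cauchy–Binet formula, the determinant of the sum is

$$
Z(z)=\sum_{l<l'<l''}\omega_l\,\omega_{l'}\,\omega_{l''}\det(q_l,q_{l'},q_{l''})^2.
$$

Multiply by $(q_1\cdot z)^2(q_2\cdot z)^2$ and let $z\to q_1\times q_2$. For $l\ge3$ we have $q_l\cdot z\to\det(q_1,q_2,q_l)\neq0$. Only the triples containing both 1 and 2 survive, and the limit is

$$
(q_1\cdot g)(q_2\cdot g)\sum_{l=3}^rq_l\cdot g.
$$

By Eq. (B1), each of these three factors has a nonzero imaginary part. Hence $Z(z)\ne0$ for some admissible $z$. For that $z$ and all small $t\ne0$, we have $\det J_{k_0+tz}(0)\neq0$. ∎
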